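\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\boM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{An elementary construction of a\\ quasi-periodic minimal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract: we give a short proof of the theorem of Mazet and Traizet
that $\R^2\times\Sone$ contains a quasi-periodic, non-periodic, properly
embedded minimal surface. The Gauss map is an explicit infinite product,
and the Period Problem is solved by a contraction.}

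\section{Introduction}

A pattern is quasi-periodic when each bounded part of it occurs again
arbitrarily far away. Our basic example is a sequence
$\omega\in\{0,1\}^\Z$. Write $n\cdot\omega$ for the shifted sequence
$(\omega_{j+n})_{j\in\Z}$. We call $\omega$ quasi-periodic if
$j_n\cdot\omega\to\omega$ pointwise for some integers $j_n$ with
$|j_n|\to\infty$.

\medskip

Minimal surfaces are analytic, so for them one asks only for approximate
repetition. The following definition is taken from \cite{MT}, where it is
credited to H.~Rosenberg.

\begin{definition}
A complete minimal surface $M\subset\R^2\times\Sone$ is quasi-periodic if
it is the smooth limit, on compact sets, of its images under a divergent
sequence of translations.
\end{definition}

The purpose of this paper is to give an elementary proof of the main theorem
of \cite{MT}.

\begin{theorem}[Mazet, Traizet]\label{th-main}
The flat manifold $\R^2\times\Sone$ contains a complete, embedded,
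quasi-periodic minimal surface which is not periodic. Its curvature is
bounded, its total curvature and its genus are infinite, and it has
infinitely many ends, exactly two of which are limit ends.
\end{theorem}

As in \cite{MT}, the positions of the handles can be prescribed.

\begin{theorem}\label{th-family}
To each $\omega\in\{0,1\}^\Z$ one can associate a connected, complete,
properly embedded minimal surface $\boM_\omega\subset\R^2\times\Sone$ with
the following properties.
\begin{enumerate}
\item It has genus $\sum_j\omega_j$, infinitely many ends and exactly two
limit ends.
\item It has infinite total curvature, and its curvature is bounded
independently of $\omega$.
\item If $\omega$ is not periodic, no non-zero translation preserves
$\boM_\omega$.
\item If $\omega$ is quasi-periodic, so is $\boM_\omega$.
\end{enumerate}
\end{theorem}

Informally, $\boM_\omega$ is a row of parallel flat cylinders indexed by
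$\Z$. Consecutive cylinders are joined by one catenoidal neck, except that
cylinders $2j$ and $2j+1$ are joined by two necks when $\omega_j=1$.

\medskip

The periodic models are the toroidal halfplane layers of Karcher
\cite{Ka} and the surfaces of Wei \cite{Wei}. Mazet and Traizet mix them by
solving a singular Dirichlet problem for maximal graphs and conjugating
twice. They need the theory of divergence lines, Krust's theorem, and
curvature estimates for stable surfaces. Since they do not know that their
Period Problem has a unique solution, they select a quasi-periodic solution
by Zorn's lemma.

\medskip

Other constructions use gluing. Hauswirth, Morabito and Rodr\'\i guez
\cite{HMR} obtain examples of finite genus with two limit ends. Connor and
Weber \cite{CW} obtain periodic examples near the catenoid limit, by
Traizet's method of opening nodes. By opening infinitely many nodes,
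Morabito and Traizet \cite{MoT} construct quasi-periodic surfaces in
$\R^3$, and Chen and Traizet \cite{CT} construct non-periodic surfaces in
$\mathbb{T}^2\times\R$.

\medskip

We keep the symmetries of \cite{MT} and work near the limit of \cite{CW}.
From \cite{MoT} we take the idea of perturbing a block diagonal system in
$\ell^\infty$, so that quasi-periodicity follows from local uniqueness. Our
observation is that no gluing theory is needed. One quarter of the surface is
conformally a strip, on which the Gauss map is an infinite
Schwarz--Christoffel product. (Finite products of this kind are standard for
periodic surfaces; see \cite{WW} and \cite[Section 3]{CF}.) The periods are
then estimated directly. Embeddedness follows from the sign of a derivative,
and the curvature bound is read from the formula. Beyond the Weierstrass
representation, we use only complex analysis in one variable and the Banach
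fixed point theorem.

\section{Preliminaries}

\subsection{Weierstrass representation}

Let $f$ be a holomorphic function of $w=u+iv$ on a simply connected domain,
and let $G=e^f$. Then
\begin{equation}\label{eq-X}
X=(X_1,X_2,X_3)=\Re\int\bigl(-i(G+G^{-1}),\ 2,\ G^{-1}-G\bigr)\,dw
\end{equation}
is a conformal minimal immersion, with metric and Gauss curvature
\begin{equation}\label{eq-K}
2\cosh(\Re f)\,|dw|,\qquad K=-\frac{|f'|^2}{4\cosh^4(\Re f)}.
\end{equation}
We take $X_2=2u$. The other two coordinates satisfy
\begin{equation}\label{eq-dX}
\begin{aligned}
\partial_uX_1&=2\sinh(\Re f)\sin(\Im f),&
\partial_vX_1&=2\cosh(\Re f)\cos(\Im f),\\
\partial_uX_3&=-2\sinh(\Re f)\cos(\Im f),&
\partial_vX_3&=2\cosh(\Re f)\sin(\Im f).
\end{aligned}
\end{equation}

\subsection{Maximum principle and fixed points}

We use the maximum principle in the following classical form
\cite[Theorem 3.6.9]{Ra}. Let $U$ be a domain contained in a strip. If a
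bounded harmonic function on $U$ has upper limit at most $c$ at all but
countably many points of $\partial U$, then it is at most $c$ in $U$.

\medskip

Let $\mathcal{B}(r)$ be the closed ball of radius $r$ in
$\ell^\infty(\Z,\C^4)$, where $\C^4$ carries the maximum norm.

\begin{lemma}\label{lem-fix}
Let $T:\mathcal{B}(3r)\to\mathcal{B}(r)$ send real sequences to real
sequences. Assume that each coordinate of $T$ is holomorphic along complex
lines. Then $T$ has exactly one real fixed point.
\end{lemma}

Proof: if $\xi\in\mathcal{B}(r)$ and $\|\zeta\|=1$, each coordinate of
$t\mapsto T(\xi+t\zeta)$ is holomorphic and bounded by $r$ for $|t|<2r$. By
Cauchy's estimate its derivative at $0$ has modulus at most $1/2$. So $T$ is
a contraction of the real part of $\mathcal{B}(r)$.
\cqfd

\section{The fundamental piece}

\subsection{The parameters}

Fix $\omega\in\{0,1\}^\Z$ and a large number $L$. How large $L$ must be will
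never depend on $\omega$. Constants in $O(\cdot)$ are absolute. Put
$\sigma_k=(-1)^k$ and $\epsilon_{2j}=\epsilon_{2j+1}=\omega_j$.

The unknowns are real numbers $\alpha_k,\beta_k$, for $k\in\Z$. We group them
as
$$\xi_j=(\alpha_{2j},\ \alpha_{2j+1},\ \beta_{2j}-\log2,\
\beta_{2j+1}-\log 2),$$
and assume $\|\xi\|<1/10$. In particular $\beta_k>0.59$. Define
$$h_k=L+\alpha_k+\frac{\epsilon_k}{2}\log(1+e^{-\beta_k}).$$
Define $a_k$ by $a_0=0$ and $a_{k+1}=a_k+d_k$, where
\begin{equation}\label{eq-d}
d_k=\begin{cases}
h_k+h_{k+1}+\frac12(\beta_k+\beta_{k+1})
 &\text{if $k$ is even and $\epsilon_k=1$},\\
2(h_k+h_{k+1})&\text{otherwise}.
\end{cases}
\end{equation}
Thus $d_k=2L+O(1)$ in the first case and $d_k=4L+O(1)$ in the second.

\medskip

Let $S$ be the closed strip $0\le v\le\pi$. We mark points $p$ on
$\partial S$ and give them weights $m(p)$. The {\em marked points of index
$k$} are
\begin{itemize}
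\item $p_k=a_k+i\pi$, with weight $-\sigma_k$;
\item if $\epsilon_k=1$, also $b_k=a_k+\sigma_k\beta_k$, with weight
$-\sigma_k/2$.
\end{itemize}
When $\omega_j=1$ we have $a_{2j}<b_{2j}<b_{2j+1}<a_{2j+1}$. The marked
points cut $\partial S$ into open arcs. The upper arcs are
$A_k=(p_k,p_{k+1})$. The lower arcs are $B_j=(b_{2j},b_{2j+1})$, for
$\omega_j=1$, and the remaining ones, whose union we call $C$.

\subsection{The Gauss map}

Let $\Lambda:\R\to\R$ be the continuous function with $\Lambda(0)=h_0$ whose
slope is $-1$ on each $B_j$ and $-\sigma_k/2$ on the rest of
$(a_k,a_{k+1})$. The lengths \eqref{eq-d} are chosen so that
$\Lambda(a_k)=\sigma_kh_k$ for all $k$. Let $\theta=\pi/2$ on the arcs $B_j$
and $\theta=0$ on $C$.

For $w\in S$ not on a vertical line through a marked point, set
\begin{equation}\label{eq-f}
\begin{split}
f(w)={}&\Lambda(u)+i\bigl(\theta(u)+\Lambda'(u)\,v\bigr)\\
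&+\sum_{\Re p<u}m(p)\log(1-e^{p-w})+\sum_{\Re p>u}m(p)\log(1-e^{w-p}).
\end{split}
\end{equation}
The sums run over the marked points and the logarithms are principal. The
terms decay geometrically, so the series converge.

\begin{lemma}\label{lem-f}
The function $f$ extends continuously to $S$ minus the marked points, and is
holomorphic in the interior of $S$. Moreover:
\begin{enumerate}
\item In the half disk $|w-p|<1/2$ around a marked point,
$$f(w)=m(p)\log(w-p)+\phi_p(w-p),$$
where $\phi_p$ is holomorphic in the full disk of radius $1/2$. The functions
$\phi_p,\phi_p'$, and also $f,f'$ outside these half disks, are bounded by a
constant depending only on $L$.
\item $\Im f$ equals $-\sigma_k\pi/2$ on $A_k$, $\pi/2$ on $B_j$ and $0$ on
$C$. In the interior of $S$ we have $|\Im f|<\pi/2$.
\end{enumerate}
\end{lemma}

Proof: between two consecutive vertical lines, the first line of
\eqref{eq-f} is an affine holomorphic function. Let $p$ be a marked point and
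$p^*$ the point of the other boundary line with the same real part. When $w$
crosses $u=\Re p$ from left to right, this affine function changes by
$m(p)(w-p^*)$. On $u=\Re p$ we have
$$\log(1-e^{p-w})-\log(1-e^{w-p})=-(w-p^*),$$
so the second line changes by the opposite amount. Hence $f$ is continuous
across the line, and therefore holomorphic there.

Near $p$, use the expression \eqref{eq-f} valid on the left of $p$. The other
marked points are at horizontal distance more than $0.59$ from $p$, so only
the term $m(p)\log(1-e^{w-p})$ is singular in the disk. This gives the form
of $f$ in item 1. The bounds hold because $|\Lambda|\le L+O(1)$ and because
$|1-e^z|$ is bounded below when $\Re z\le0$, $|\Im z|\le\pi$ and
$|z|\ge1/2$.

On $\partial S$ all the logarithms in \eqref{eq-f} are real, which gives the
boundary values. By item 1, $\Im f$ is bounded. It is not constant, so the
maximum principle gives $|\Im f|<\pi/2$.
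\cqfd

\subsection{The minimal surface}

Let $S^*=S\setminus\{p_k:k\in\Z\}$, and define $X$ on $S^*$ by \eqref{eq-X}.
By \eqref{eq-dX} and Lemma \ref{lem-f}, $X_3$ is constant and
$\partial_vX_1=\partial_vX_2=0$ on each $A_k$ and each $B_j$. So $X$ extends
across these arcs by reflection in a horizontal plane. In the same way, it
extends across each arc of $C$ by reflection in a plane
$x_1=\text{constant}$.

\medskip

Near $b_k$, use the coordinate $t=\sqrt{w-b_k}$. The forms $G\,dw$,
$G^{-1}dw$ and $dw$ are holomorphic in $t$, and $G^{\sigma_k}dw$ does not
vanish at $t=0$. So $X$ extends to a minimal immersion of a full disk in the
$t$-plane. One quadrant of this disk is a neighborhood of $b_k$ in $S$, and
the other three give its mirror images.

\medskip

At $p_k$, the function $G^{\sigma_k}$ has a simple pole. Its argument on
$A_{k-1}$ is $\pi/2$, so its residue is $-ie^{\rho_k}$ for a real number
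$\rho_k$. Hence, in the half disk around $p_k$,
\begin{equation}\label{eq-end}
X_1=-e^{\rho_k}\log|w-p_k|+Y_1,\qquad
X_3=-\sigma_ke^{\rho_k}\arg(w-p_k)+Y_3,
\end{equation}
where $\nabla Y_1$ and $\nabla Y_3$ are bounded in terms of $L$ only. In
particular,
\begin{equation}\label{eq-jump}
X_3|_{A_k}-X_3|_{A_{k-1}}=-\sigma_k\pi e^{\rho_k}.
\end{equation}

\section{The Period Problem}

\subsection{Formulation}

We want all the arcs of $C$ to be mapped into one vertical plane, the arcs
$A_{2j}$ and $B_j$ into one horizontal plane, and the arcs $A_{2j+1}$ into
another. For $\omega_j=1$ and $k\in\{2j,2j+1\}$, put
$$I_k=e^{-L}\int_{B_j}|G|^{\sigma_k}\,du,\qquad
J_k=\sigma_ke^{L}\,\Re\int_u^{u+i\pi}G^{-\sigma_k}\,dw\quad(u\in B_j).$$
Since $G$ is imaginary on $B_j$ and $A_{2j}$, the number $J_k$ does not
depend on $u$. By \eqref{eq-X},
\begin{equation}\label{eq-periods}
\begin{split}
X_1(b_{2j+1})-X_1(b_{2j})&=e^L(I_{2j}-I_{2j+1}),\\
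X_3|_{A_{2j}}-X_3|_{B_j}&=e^{-L}(J_{2j}+J_{2j+1}).
\end{split}
\end{equation}
Define
$$F_j(\omega,\xi)=\begin{cases}
(\rho_{2j}-L,\ \rho_{2j+1}-L,\ I_{2j}-I_{2j+1},\ J_{2j}+J_{2j+1})
&\text{if }\omega_j=1,\\
(\rho_{2j}-L,\ \rho_{2j+1}-L,\ \beta_{2j}-\log2,\ \beta_{2j+1}-\log2)
&\text{if }\omega_j=0.
\end{cases}$$
The Period Problem is the system $F_j=0$, $j\in\Z$. When $\omega_j=0$, the
last two equations merely fix two unused parameters.

\subsection{Local property of the periods}

Up to a small error, the periods of index $k$ depend only on $\alpha_k$ and
$\beta_k$. To state this, define for $\Re s>0$ and $|\beta-\log2|<1/10$
$$g_\beta(s)=\frac{\sqrt{1+e^\beta}}{(1+e^{\beta+s})\sqrt{1-e^{-s}}},$$
$$\lambda(\beta)=\int_0^\infty g_\beta(s)\,ds,\qquad
\mu(\beta)=\frac12\int_{-\pi}^{\pi}\frac{dv}{g_\beta(1+iv)}
=\pi\,\frac{1-e^\beta/2}{\sqrt{1+e^\beta}}.$$
The last equality follows by taking the constant term in the expansion of
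$1/g_\beta$ in powers of $e^{-s}$. For real $\beta$ and $s>0$,
$$\partial_\beta\log g_\beta(s)
=\frac{e^\beta}{2(1+e^\beta)}-\frac{e^{\beta+s}}{1+e^{\beta+s}}<0.$$
Therefore
\begin{equation}\label{eq-nondeg}
\lambda'(\log2)<0,\qquad\mu(\log2)=0,\qquad\mu'(\log2)<0.
\end{equation}

\begin{proposition}\label{prop-local}
The functions $\rho_k,I_k,J_k$ extend to complex $\xi$ with $\|\xi\|<1/10$.
The extensions are holomorphic along complex lines, are continuous in
$(\omega,\xi)$ for pointwise convergence, and satisfy
\begin{gather*}
\rho_k=L+\alpha_k+O(e^{-L}),\\
I_k=e^{\alpha_k}\lambda(\beta_k)+O(e^{-L}),\qquad
J_k=e^{-\alpha_k}\mu(\beta_k)+O(e^{-L}).
\end{gather*}
\end{proposition}

Proof: re-indexing the data $(\epsilon_k,\alpha_k,\beta_k)$ by $k\mapsto k+2$
replaces $f(w)$ by $f(w+a_2)$. Re-indexing by $k\mapsto1-k$ replaces it by
$-\overline{f(a_1-\bar w)}$. In both cases $\rho_k,I_k,J_k$ are re-indexed in
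the same way. So it suffices to treat $k=0$. Write $\alpha=\alpha_0$ and
$\beta=\beta_0$.

\medskip

Collect the factors of $G$ whose index is not zero:
$$E(w)=\prod_{\text{index}<0}(1-e^{p-w})^{m(p)}
\prod_{\text{index}>0}(1-e^{w-p})^{m(p)}.$$
By \eqref{eq-f} and the definition of $h_0$,
\begin{equation}\label{eq-rho}
\rho_0=L+\alpha+\log E(i\pi).
\end{equation}
If $\omega_0=1$, put $D=b_1-b_0=2L+O(1)$. For $0<\Re s<D$, formula
\eqref{eq-f} reads $G(\beta+s)=ie^{L+\alpha}g_\beta(s)E(\beta+s)$. Since
$g_\beta$ and $E$ commute with complex conjugation, we get
\begin{equation}\label{eq-IJ}
I_0=e^\alpha\int_0^Dg_\beta(s)E(\beta+s)\,ds,\qquad
J_0=\frac{e^{-\alpha}}2\int_{-\pi}^{\pi}
\frac{dv}{g_\beta(1+iv)E(\beta+1+iv)}.
\end{equation}

Now let $\xi$ be complex. Define $h_k,d_k,a_k,p_k,b_k,D$ by the same formulas
as before. The estimates $d_k=2L+O(1)$ or $4L+O(1)$, and $D=2L+O(1)$, remain
true. We take \eqref{eq-rho} and \eqref{eq-IJ} as definitions, integrating
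along the segment $[0,D]$.

At the points $w$ which occur in these formulas, the exponentials in $E$ have
modulus at most $e^{-|k|L}$ for index $k<0$, and at most $e^{-(k-1)L}$ for
index $k\ge2$. These factors contribute $1+O(e^{-L})$ altogether. At
$w=i\pi$ the same is true of the factors of index $1$, which proves the
estimate for $\rho_0$. At $w=\beta+s$, with $\tau=\Re s\in(0,\Re D)$, the
factors of index $1$ are
$$(1+e^{s-D-\beta_1})(1-e^{s-D})^{1/2}=1+O(e^{\tau-\Re D}).$$
Hence
$$E(\beta+s)=1+O(e^{-L}+e^{\tau-\Re D}).$$
Taking $\tau=1$ gives the estimate for $J_0$.

For all $\tau>0$ we have $g_\beta(s)=O\bigl((1+\tau^{-1/2})e^{-\tau}\bigr)$.
Replacing $E$ by $1$ therefore changes $I_0$ by $O(e^{-L}+Le^{-2L})$. By
Cauchy's theorem, $\lambda(\beta)-\int_0^Dg_\beta$ is the integral of
$g_\beta$ along the half-line $D+[0,\infty)$, which is $O(e^{-2L})$. This
gives the estimate for $I_0$.

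Finally, each factor of $E$ depends on finitely many coordinates of
$(\omega,\xi)$, holomorphically in $\xi$, and the products converge
uniformly. After the substitution $s=tD$, the integrand of $I_0$ is bounded
by $c(L)\,t^{-1/2}$ on $0<t<1$. Holomorphy and continuity follow by
dominated convergence.
\cqfd

\subsection{Solution of the Period Problem}

\begin{proposition}\label{prop-solve}
There is $r>0$ such that, for all large $L$ and all $\omega$, the Period
Problem has exactly one real solution $\xi(\omega)$ in $\mathcal{B}(r)$. The
map $\omega\mapsto\xi(\omega)$ commutes with the shift and is continuous for
pointwise convergence.
\end{proposition}

Proof: by Proposition \ref{prop-local},
$F_j=\Phi_{\omega_j}(\xi_j)+O(e^{-L})$. Here $\Phi_0$ is the identity of
$\C^4$, and $\Phi_1$ sends $(\alpha,\tilde\alpha,\beta-\log2,
\tilde\beta-\log2)$ to
$$\bigl(\alpha,\ \tilde\alpha,\
e^\alpha\lambda(\beta)-e^{\tilde\alpha}\lambda(\tilde\beta),\
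e^{-\alpha}\mu(\beta)+e^{-\tilde\alpha}\mu(\tilde\beta)\bigr).$$
By \eqref{eq-nondeg}, $\Phi_1(0)=0$ and
$\det d\Phi_1(0)=2\lambda'(\log2)\mu'(\log2)\ne0$. Define
$$T_j(\xi)=\xi_j-d\Phi_{\omega_j}(0)^{-1}F_j(\omega,\xi).$$
For small $r$, Taylor's formula gives $\|T\|\le c\,(r^2+e^{-L})$ on
$\mathcal{B}(3r)$, with $c$ absolute. Fix a small $r$ with $cr\le1/2$, and
take $L$ so large that $ce^{-L}\le r/2$. Lemma \ref{lem-fix} then gives
existence and uniqueness.

The system commutes with the shift, so by uniqueness its solution does too.
Suppose $\omega^n\to\omega$. Every subsequence of $\xi(\omega^n)$ has a
pointwise convergent subsequence. By continuity of $F_j$, its limit solves
the Period Problem for $\omega$, so it equals $\xi(\omega)$.
\cqfd

\begin{remark}
One computes $\lambda(\log2)=\log(2+\sqrt3)$. This agrees with the neck
positions $-2\pm\sqrt3$ of the balanced configuration of type $(1,2)$ in
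\cite{CW}.
\end{remark}

\section{Finite and infinite genus}

From now on $L$ is fixed and $\xi=\xi(\omega)$. Put $H=\pi e^L$. By
\eqref{eq-jump} and \eqref{eq-periods}, we can choose the constants of
integration so that
$$X_1=0\text{ on }C,\qquad X_3=0\text{ on all }A_{2j}\text{ and }B_j,\qquad
X_3=H\text{ on all }A_{2j+1}.$$

\begin{proposition}\label{prop-embed}
The map $X$ is proper and injective on $S^*$, with values in
$Q=\{x_1\ge0,\ 0\le x_3\le H\}$. We have $X_1=0$ only on $\overline C$, and
$X_3\in\{0,H\}$ only on the arcs $A_k$ and $\overline{B_j}$.
\end{proposition}

Proof: we have $X_2=2u$. Since $|\Im f|<\pi/2$, \eqref{eq-dX} gives
$\partial_vX_1>0$ in the interior of $S$. So $X$ is injective. It is proper
because $X_2=2u$ and $X_1\to+\infty$ at each $p_k$.

On $B_j$ the function $\Im f$ attains its maximum, so
$\partial_u\Re f=\partial_v\Im f<0$ by Hopf's lemma. Thus
$\partial_uX_1=2\sinh(\Re f)$ is decreasing along $B_j$. So $X_1$ is strictly
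concave on $B_j$. It vanishes at both endpoints, hence is positive on $B_j$.
As $X_1$ increases with $v$, it is positive on $S^*\setminus\overline C$.

By Lemma \ref{lem-f}, $\nabla X_3$ is bounded outside the half disks and is
at most a fixed multiple of $|w-b_k|^{-1/2}$ near $b_k$. Together with
\eqref{eq-end}, this bounds the oscillation of $X_3$ on vertical segments
uniformly. So $X_3$ is bounded. By even reflection across $C$, it extends to
a harmonic function on
$$\{|v|<\pi\}\setminus\bigcup\overline{B_j}.$$
Its boundary values are $0$ and $H$, except at countably many points. The
maximum principle gives $0<X_3<H$ in this domain.
\cqfd

A homothety changes the length of the circle, so we may take
$\Sone=\R/2H\Z$. Then $Q$ is a fundamental domain for the group of order four
generated by $x_1\mapsto-x_1$ and $x_3\mapsto-x_3$. Let $\boM_\omega$ be the
union of the four images of $X(S^*)$.

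By Proposition \ref{prop-embed}, these four pieces meet only along the
boundary arcs across which they are mirror images of one another. We saw in
Section 3.3 that they fit together smoothly there, including at the points
$b_k$. So $\boM_\omega$ is a connected, properly embedded minimal surface.
Being proper, it is complete.

\medskip

The two pieces in $0\le x_3\le H$ form a strip with one hole for each $B_j$,
from whose two edges the points $p_k$ and $\overline{p_k}$ have been removed.
The surface $\boM_\omega$ is the double of this strip. It is therefore a
cylinder with $\sum_j\omega_j$ handles, minus a closed discrete set of
punctures. Each puncture is an annular end. The only other ends are the two
ends $u\to\pm\infty$ of the cylinder, and the punctures accumulate at both.
This proves item 1 of Theorem \ref{th-family}.

\section{Bounded curvature}

In this section $c$ denotes constants depending only on $L$. By \eqref{eq-K}
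and Lemma \ref{lem-f}, $|K|\le c$ outside the half disks. In the half disk
around a marked point $p$, put $\delta=|w-p|$. Since $|m(p)|\ge1/2$,
$$|f'|\le c\,\delta^{-1},\qquad\cosh(\Re f)\ge c^{-1}\delta^{-1/2}.$$
So \eqref{eq-K} gives $|K|\le c$ there too.

Near $p_k$ we also have $|f'|\ge\delta^{-1}-c$ and
$\cosh(\Re f)\le c\,\delta^{-1}$. Since
$|K|\,dA=|f'|^2\cosh^{-2}(\Re f)\,du\,dv$, each $p_k$ contributes at least a
fixed positive amount to $\int|K|\,dA$. This proves item 2 of Theorem
\ref{th-family}.

\section{Quasi-periodicity}

\subsection{Dependence on the sequence}

\begin{proposition}\label{prop-conv}
If $\omega^n\to\omega$ pointwise, then $\boM_{\omega^n}$ converges to
$\boM_\omega$ smoothly on compact sets, with multiplicity one.
\end{proposition}

Proof: a superscript $n$ refers to $\omega^n$. By Proposition
\ref{prop-solve}, the marked points of each index converge. By \eqref{eq-f}
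and the uniform bounds of Lemma \ref{lem-f}, $f^n\to f$ locally uniformly
away from the marked points, and the functions $\phi_p$ converge locally
uniformly as well.

Let $w_*\in S^*$. Use the local coordinate $w-w_*$, or $\sqrt{w-b_k^n}$ if
$w_*=b_k$. On a fixed small disk in this coordinate, $X^n$, extended by
reflection, parametrizes a piece of $\boM_{\omega^n}$. These harmonic maps
converge uniformly, hence smoothly, to a parametrization of a neighborhood of
$X(w_*)$ in $\boM_\omega$.

It remains to check that no other part of $\boM_{\omega^n}$ accumulates
anywhere. By symmetry it is enough to work in $Q$. Suppose that
$X^n(w_n)\to q$ along a subsequence. Then $(w_n)$ is bounded, because
$X^n_2=2u$. It does not accumulate at any $p_k$, because \eqref{eq-end} holds
uniformly in $n$. Hence every accumulation point $w_*$ lies in $S^*$ and
satisfies $X(w_*)=q$. Since $X$ is injective, $w_n\to w_*$. So for large $n$
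the point $X^n(w_n)$ belongs to the piece described above.
\cqfd

\subsection{Quasi-periodic surfaces}

We now prove the last two items of Theorem \ref{th-family}.

\medskip

Proof of item 3: suppose that $\omega$ is not periodic and that the
translation by $(t_1,t_2,t_3)$ preserves $\boM_\omega$. The section of
$\boM_\omega$ by $x_2=2u$ is non-compact exactly when $u$ is one of the
$a_k$. So the translation by $t_2/2$ preserves the set $\{a_k:k\in\Z\}$.
Hence $t_2=2a_n$ for some $n$, and $d_{k+n}=d_k$ for all $k$. By
\eqref{eq-d}, $\omega_j=1$ if and only if $d_{2j}<3L$. Therefore
$n\cdot\omega=\omega$, which forces $n=0$ and $t_2=0$.

The translation thus preserves each section. Take $u\in(a_{-1},a_0)$. The
corresponding section is compact, so $t_1=0$. It is connected and misses
$x_3=0$, so its projection to $\Sone$ is a proper closed arc. No non-trivial
rotation preserves such an arc, so $t_3=0$.
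\cqfd

Proof of item 4: let $j_n\cdot\omega\to\omega$ with $|j_n|\to\infty$. Since
$\xi(j_n\cdot\omega)=j_n\cdot\xi(\omega)$, the function $f$ associated to
$j_n\cdot\omega$ is $f(w+a_{2j_n})$. With our normalization of $X$, this
gives
$$\boM_{j_n\cdot\omega}=\boM_\omega-(0,\,2a_{2j_n},\,0).$$
These translations diverge, and the left-hand side converges to $\boM_\omega$
by Proposition \ref{prop-conv}.
\cqfd

Proof of Theorem \ref{th-main}: we use the Sturmian sequence, as in
\cite{MT}. Let $\gamma\in(0,1)$ be irrational and put
$$\omega_j=\lfloor(j+1)\gamma\rfloor-\lfloor j\gamma\rfloor.$$
The ones have density $\gamma$. So there are infinitely many of them, and
$\omega$ is not periodic. Choose $j_n\to\infty$ such that the fractional part
of $j_n\gamma$ tends to $0$. The integer part is right continuous, so
$j_n\cdot\omega\to\omega$. By Theorem \ref{th-family}, $\boM_\omega$ has all
the required properties.
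\cqfd

\begin{remark}
In \cite{MT} the handles are placed along a strictly increasing sequence of
integers with quasi-periodic gaps. The indicator function of such a sequence
is quasi-periodic, and it is periodic only if the gaps are. So Theorem
\ref{th-family} covers all these arrangements of handles. It also gives the
examples of finite genus, when $\omega$ has finite support. The construction
of \cite{MT} involves an auxiliary parameter $\ell$, which may be any number
in $(0,1)$ and does not enter Theorem \ref{th-main}. Ours corresponds to
small $\ell$, and the uniqueness in Proposition \ref{prop-solve} is only
local.
\end{remark}

\begin{thebibliography}{10}

\bibitem{CT} H. Chen, M. Traizet, {\em Stacking disorder in periodic minimal
surfaces}, arXiv:1908.06276.

\bibitem{CF} P. Connor, S. Fujimori, {\em Singly periodic maximal graphs with
isolated singularities in Lorentz--Minkowski 3-space}, arXiv:2604.14675.

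\bibitem{CW} P. Connor, M. Weber, {\em The construction of doubly periodic
minimal surfaces via balance equations}, arXiv:1001.2496.

\bibitem{HMR} L. Hauswirth, F. Morabito, M. M. Rodr\'\i guez, {\em An
end-to-end construction for singly periodic minimal surfaces},
arXiv:0807.0973.

\bibitem{Ka} H. Karcher, {\em Embedded minimal surfaces derived from Scherk's
examples}, Manuscripta Math. 62 (1988), 83--114.

\bibitem{MT} L. Mazet, M. Traizet, {\em A quasi-periodic minimal surface},
Comment. Math. Helv. 83 (2008), 573--601.

\bibitem{MoT} F. Morabito, M. Traizet, {\em Non-periodic Riemann examples
with handles}, arXiv:1011.6539.

\bibitem{Ra} T. Ransford, {\em Potential theory in the complex plane},
Cambridge University Press, 1995.

\bibitem{WW} M. Weber, M. Wolf, {\em Handle addition for doubly-periodic
Scherk surfaces}, arXiv:1007.5478.

\bibitem{Wei} F. Wei, {\em Some existence and uniqueness theorems for doubly
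periodic minimal surfaces}, Invent. Math. 109 (1992), 113--136.

\end{thebibliography}
\end{document}
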